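\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\times}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title[A short proof of Rietsch's critical point theorem]
{A short proof of Rietsch's critical point theorem for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flag varieties, quantum cohomology, mirror symmetry, Peterson variety}

\begin{abstract}
Rietsch identified the fiberwise critical locus of her equivariant mirror of a
flag variety with the part of a Peterson variety stratum where the quantum
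parameters are invertible. We give a short, self-contained proof, valid for the
scheme structures. It rests on one identity: the derivatives of the phase
function along the action of a maximal unipotent subgroup are the coordinates of
$(F-h)-b\cdot(F-h)$.
\end{abstract}
\maketitle

\section{Introduction}

Building on the type $A$ mirrors of Givental \cite{Giv} and of Joe and Kim
\cite{JK}, Rietsch \cite{Rie} attached a mirror model to every flag variety
$G^\vee/P^\vee$. (We exchange her $G$ and $G^\vee$, since all our work is on the
mirror side.) Three of its ingredients concern us.
\begin{enumerate}
\item A family $Z_P\to T_P$ of subvarieties of a Borel subgroup $B_-\subset G$,
parametrized by a torus.
\item A regular function $\mathcal F_P$ on $Z_P$.
\item A multi-valued function $\phi(\ ;h)$ on $Z_P$, depending on an equivariant
parameter $h$.
\end{enumerate}
Her main theorem, \cite[Theorem~4.1]{Rie}, describes the critical points of
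$\mathcal F_P+\ln\phi(\ ;h)$ along the fibers in two ways. They are the elements
$b$ that stabilize a certain $\xi_h=F-h\in\fg^*$. They also form the open part of
Peterson's stratum $\mathcal Y_P$ on which the quantum parameters are nonzero.

We reprove this theorem by regarding $B_-$ as an open subset of $G/U_+$. Each fiber
of $Z_P$ is then open in a $U_+$-orbit, so its tangent spaces are spanned by the
vector fields $\partial_x$ of the action, for $x\in\fu_+$. A single differentiation
gives
\begin{equation}\label{e:key}
\partial_x\bigl(\mathcal F_P+\ln\phi(\ ;h)\bigr)(b)=(\xi_h-b\cdot\xi_h)(x).
\end{equation}
Thus the critical point equations are the stabilizer equations. These extend to
all of $G/U_+$ without acquiring new solutions, and in Bruhat coordinates they are
Peterson's equations.

One point about the statement needs care. The introduction of \cite{Rie} describes
the target of the isomorphism as we have just done, but its Section~3 defines it by
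intersecting $\mathcal Y_P$ with a big Bruhat cell. Chow \cite[\S1.3]{Chow1} observed
that these two open sets differ in the equivariant setting, already in rank one.
With the second one the theorem is false as printed. We prove it with the first, for
all $P$ and all $h$, and show that the two agree at $h=0$; see
Remark~\ref{r:rankone}.

The proof in \cite{Rie} cuts out a fiber by matrix coefficients, constructs a basis
of its tangent space, and differentiates in two cases according to the root. This
yields Peterson's equations, and a further argument passes to the stabilizer. The
extension to Schubert varieties by Li, Rietsch and Yang \cite[Theorem~10.1]{LRY}
also proceeds from a lemma constructing tangent vectors. The closest antecedent of
our argument is an outline by Teleman \cite[\S6.6]{Tel}. He arrives at the mirror
from the stabilizer, using Lagrangians in the Toda space, their conormal bundle
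descriptions, and the transversality of a Borel subgroup to a double coset.
Identity \eqref{e:key} does the job of each of these constructions. It needs no
basis of tangent vectors, case distinction or symplectic geometry, and it matches
generators of the two ideals, so the scheme structures agree at once.

Our contribution is \eqref{e:key} and the arrangement of the proof around it. The
other ingredients are known. The rational action of $U_+$ on $B_-$ comes from
Berenstein and Kazhdan \cite{BK}. The link between the stabilizer and the Peterson
variety is due to Peterson \cite{Pet}, after Kostant \cite{Kos}. Our two lemmas,
which fix signs and unwind the definition of $\mathcal F_P$, correspond to
\cite[Lemmas~5.1 and~5.2]{Rie}. The second says that $e^{\mathcal F_P}$ transforms
like a Whittaker function, a point of view developed for full flag varieties in
\cite{Rie2}. We prove everything we need from these sources, and assume only the
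basic structure theory of reductive groups.

\section{Background and notation}

Throughout, $G$ is a simple complex group of adjoint type, $B_\pm=TU_\pm$ are
opposite Borel subgroups, and $\fg,\fb_\pm,\fu_\pm,\fh$ are the Lie algebras of
$G,B_\pm,U_\pm,T$. A dot denotes the adjoint or coadjoint action. For $i\in I$ we
have simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$, with
$[e_i,f_i]=\alpha_i^\vee$. Put $\dot s_i=\exp(e_i)\exp(-f_i)\exp(e_i)$. Multiplying
these along any reduced word for an element $w$ of the Weyl group $W$ gives a
representative $\dot w$. The same symbols are used in the simply connected cover
$\widetilde G$.

The parabolic $P^\vee\subseteq G^\vee$ corresponds to a subset $I_P\subseteq I$, with
complement $I^P$. Let $w_0$ and $w_P$ be the longest elements of $W$ and of
$W_P=\langle s_i\mid i\in I_P\rangle$, and define $i^*$ by
$w_0\alpha_i=-\alpha_{i^*}$. Set
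\[
n=\dot w_P\dot w_0\inv,\qquad N=U_+\cap\dot w_PU_+\dot w_P\inv,\qquad
T_P=\bigcap_{i\in I_P}\ker\alpha_i\subseteq T.
\]
The torus $T_P$, written $(T^\vee)^{W_P}$ in \cite{Rie}, commutes with $\dot w_P$.
The $\alpha_i$ with $i\in I^P$ identify it with $(\C^*)^{I^P}$.

We use the Bruhat decomposition \cite[\S8.3]{Spr} in the following form.
\begin{itemize}
\item[(B1)] $G=\bigsqcup_{w\in W}B_-\dot wU_+$, and $b\mapsto bU_+$ is an open
embedding $B_-\hookrightarrow G/U_+$.
\item[(B2)] The maps $u\mapsto u\dot w_PB_-$ and $(t,u)\mapsto utnU_+$ are
isomorphisms
\[
N\overset\sim\To B_+\dot w_PB_-/B_-,\qquad T\x N\overset\sim\To B_+nB_+/U_+.
\]
\end{itemize}

Let $F\in\fg^*$ take the value $1$ on each $e_i$, and vanish on $\fh$ and on the
remaining root spaces. Let $\chi:U_+\to\C$ be the homomorphism $\chi(\exp x)=F(x)$.
Extend $h\in\fh^*$ by zero on the root spaces and put $\xi_h=F-h$. Since $\xi_h$
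vanishes on $[\fu_+,\fu_+]$ and on $\fu_-$, we have
\begin{align}
\xi_h(u\cdot x)&=\xi_h(x)=F(x) &&(u\in U_+,\ x\in\fu_+),\label{e:plus}\\
\xi_h(b\cdot y)&=\xi_h(y)=-h(y) &&(b\in B_-,\ y\in\fb_-).\label{e:minus}
\end{align}
All equations below define subschemes, which need not be reduced.

\section{Peterson's presentation of equivariant quantum cohomology}

\subsection{}
The equivariant Peterson variety consists of the $(gB_-,h)\in G/B_-\x\fh^*$ for
which $\xi_h$ vanishes on $g\cdot[\fu_-,\fu_-]$. Its stratum $\mathcal Y_P$ is the
part lying over $B_+\dot w_PB_-/B_-$. In the coordinates of (B2),
\begin{equation}\label{e:YP}
\mathcal Y_P=\{(u,h)\in N\x\fh^*\mid \xi_h(u\dot w_P\cdot y)=0
\text{ for all }y\in[\fu_-,\fu_-]\}.
\end{equation}
It carries the functions
\begin{equation}\label{e:q}
q_i(u,h)=-\xi_h(u\dot w_P\cdot f_i),\qquad i\in I^P.
\end{equation}
We denote by $\mathcal Y_P^\circ$ the open subscheme where all the $q_i$ are
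invertible, and by $\mathcal Y_P^*$ the open subscheme lying over
$B_-\dot w_0B_-/B_-$.

\subsection{}\label{s:qH}
A theorem announced by Peterson \cite{Pet}, and proved in general by Chow
\cite[Theorem~A]{Chow1}, gives an isomorphism
$\C[\mathcal Y_P]\cong qH^*_{T^\vee}(G^\vee/P^\vee)$ under which the $q_i$ become the
quantum parameters. It is needed only for Corollary~\ref{c:main}.

\section{The mirror family and its critical locus}

\subsection{}\label{s:Z}
Rietsch's family, with its map to the flag variety, is
\[
Z_P=\{(t,b)\in T_P\x B_-\mid b\in U_+tnU_+\},\qquad \psi_P(t,b)=b\dot w_0B_-.
\]
By (B2), the subvariety
\[
M=U_+T_P\,nU_+/U_+\ \subset\ G/U_+
\]
is isomorphic to $T_P\x N$, and the fibers of $M\to T_P$ are its $U_+$-orbits. By
(B1), the map $(t,b)\mapsto bU_+$ identifies $Z_P$ with the open subset $M\cap B_-$
of $M$. In particular $Z_P$ is smooth over $T_P$. As $b$ determines $t$, we often
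omit $t$.

\subsection{}
Let $\rho$ be the sum of the fundamental weights and $v^-$ a lowest weight vector of
the irreducible $\widetilde G$-module $V(\rho)$. Put $v^+=\dot w_0v^-$ and
$v=\dot w_Pv^-=nv^+$. Let $\ell$ be the linear form on $V(\rho)$ that is $1$ on $v$
and $0$ on the other weight spaces. With
\[
m_i=\langle w_P\rho,\alpha_i^\vee\rangle,\qquad f=\sum_{i\in I}f_i,\qquad
f_{(P)}=\sum_{i\in I}m_i\inv f_i,
\]
the phase function of \cite{Rie} is
\begin{equation}\label{e:F}
\mathcal F_P(b)=\frac{\ell(f_{(P)}\tilde b\,v^+)+\ell(\tilde b f\,v^+)}
{\ell(\tilde b\,v^+)},
\end{equation}
for any lift $\tilde b\in\widetilde G$ of $b$.

\subsection{}
For $b\in U_-\exp(a)$ with $a\in\fh$, put $\ln\phi(b;h)=h(a)$. This depends on the
choice of $a$, but its differential $h(b\inv db)$ along $B_-$ is a well-defined
algebraic form. Let
\[
Z_P^{crit}\subset Z_P\x\fh^*
\]
be the zero scheme of the differential of $\mathcal F_P+\ln\phi$ relative to
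$T_P\x\fh^*$.

\begin{thm}[Rietsch]\label{t:main}\
\begin{enumerate}
\item As schemes, $Z_P^{crit}=\{(t,b;h)\in Z_P\x\fh^*\mid b\cdot(F-h)=F-h\}$.
\item The map $\psi_P\x\mathrm{id}$ restricts to an isomorphism of schemes
$Z_P^{crit}\overset\sim\To\mathcal Y_P^\circ$, and the pullback of $q_i$ is
$\alpha_i(t)$ for each $i\in I^P$.
\item We have $\mathcal Y_P^\circ\subseteq\mathcal Y_P^*$, and the two have the same
fiber over $h=0$.
\end{enumerate}
\end{thm}

Together with \S\ref{s:qH} this gives the mirror presentation of quantum cohomology.

\begin{cor}\label{c:main}
$\C[Z_P^{crit}]\cong qH^*_{T^\vee}(G^\vee/P^\vee)[\,q_i\inv\mid i\in I^P\,]$.
\end{cor}

\begin{rem}\label{r:rankone}
One cannot replace $\mathcal Y_P^\circ$ by $\mathcal Y_P^*$ in (2); compare
\cite[\S1.3]{Chow1}. Take $G=PGL_2$ and $I_P=\emptyset$, and write $u=\exp(ze_1)$ and
$\lambda=h(\alpha_1^\vee)$. Then $\mathcal Y_P$ is the $(z,\lambda)$-plane,
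$\mathcal Y_P^*=\{z\ne0\}$, and $q_1=z(z+\lambda)$. So $q_1$ vanishes at the point
$(1,-1)$ of $\mathcal Y_P^*$, whereas $\alpha_1(t)$ is never zero.
\end{rem}

\section{Proof of Theorem~\ref{t:main}}

Two lemmas take care of the normalizations.

\begin{lem}\label{l:signs}
If $w\alpha_i=-\alpha_j$, then $\dot w\cdot e_i=-f_j$ and $\dot w\cdot f_i=-e_j$.
\end{lem}

\begin{proof}
The element $r=ws_i=s_jw$ is shorter than $w$, so
$\dot w=\dot r\dot s_i=\dot s_j\dot r$ in $\widetilde G$. As $r\alpha_i=\alpha_j$, we
have $\dot r\cdot e_i=ce_j$ and $\dot r\cdot f_i=c\inv f_j$ for some $c\in\C^*$. In
the $j$-th subgroup $SL_2\subseteq\widetilde G$, the relation
$\dot r\dot s_i\dot r\inv=\dot s_j$ reads
$\left(\begin{smallmatrix}0&c\\-1/c&0\end{smallmatrix}\right)=
\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so $c=1$. Finally,
$\dot s_i\cdot e_i=-f_i$ and $\dot s_i\cdot f_i=-e_i$.
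\end{proof}

\begin{lem}\label{l:F}
If $b=utnu'\in B_-$ with $u,u'\in U_+$ and $t\in T_P$, then
$\mathcal F_P(b)=\chi(u)+\chi(u')$.
\end{lem}

\begin{proof}
We have $u'v^+=v^+$, $u'fv^+=fv^++\chi(u')v^+$ and $\ell(uv)=1$. By
Lemma~\ref{l:signs},
\[
tn\cdot f=-t\dot w_P\cdot\sum_{i\in I}e_i\ \in\ \sum_{i\in I_P}f_i+\fu_+,
\]
and $\ell$ vanishes on $u\,\fu_+v$. After cancelling the scalar by which a lift of
$t$ acts on $v$, \eqref{e:F} therefore becomes
\[
\mathcal F_P(b)=\sum_{i\in I}m_i\inv\ell(f_iuv)+\sum_{i\in I_P}\ell(uf_iv)+\chi(u').
\]
Let $a_i$ be the coefficient of $e_i$ in $\log u$. By weights, $u$ may be replaced
by $a_ie_i$ in the terms with index $i$. Now $m_i=-1$ for $i\in I_P$, and $f_iv=0$
for $i\in I^P$. So for every $i$ these terms add up to
$a_im_i\inv\ell([f_i,e_i]v)$. This equals $a_i$, since $v$ has weight $-w_P\rho$,
and $\sum_ia_i=\chi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
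We regard $Z_P$ as the open subset $M\cap B_-$ of $M$, as in \S\ref{s:Z}.

\vskip .2cm
\noindent{\bf The derivative along $U_+$.}
For $x\in\fu_+$ let $\partial_x$ be the vector field on $M$ generated by the action
of $\exp(sx)$. The fibers of $M\to T_P$ are $U_+$-orbits, so these fields span the
relative tangent bundle. Hence the functions $\partial_x(\mathcal F_P+\ln\phi)$
generate the ideal of $Z_P^{crit}$.

The integral curve $b_s$ of $\partial_x$ through $b\in Z_P$ is given, for small $s$,
by
\[
\exp(sx)\,b=b_su_s,\qquad b_s\in B_-,\quad u_s\in U_+.
\]
Multiplying on the left by $b\inv$ and differentiating at $s=0$ gives
$b\inv\cdot x=y+z$, where $y\in\fb_-$ is the velocity of $b\inv b_s$ and $z\in\fu_+$
is that of $u_s$. By Lemma~\ref{l:F},
$\mathcal F_P(b_s)=sF(x)+\mathcal F_P(b)-\chi(u_s)$. Therefore
\[
\partial_x(\mathcal F_P+\ln\phi)(b;h)=F(x)-F(z)+h(y)=\xi_h(x)-\xi_h(b\inv\cdot x).
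\]
This is \eqref{e:key}, an identity of regular functions on the smooth variety
$Z_P\x\fh^*$. By \eqref{e:minus}, the form $\xi_h-b\cdot\xi_h$ vanishes identically on
$\fb_-$. So its coordinates generate the ideal of $Z_P^{crit}$, which proves (1).

\vskip .2cm
\noindent{\bf The stabilizer inside $G/U_+$.}
Consider the closed subscheme
\[
\mathcal K=\{(gU_+,h)\in G/U_+\x\fh^*\mid \xi_h(g\cdot x)=F(x)
\text{ for all }x\in\fu_+\},
\]
which is well defined by \eqref{e:plus}. On $B_-\x\fh^*$ its equations say that
$b\inv\cdot\xi_h=\xi_h$, again by \eqref{e:minus}. It has no points outside this open
set. Indeed, if $g=b\dot w$ with $b\in B_-$ and $w\ne1$, then $g\cdot e_i\in\fu_-$ for
some $i$, and so $\xi_h(g\cdot e_i)=0\ne F(e_i)$. Thus (1) gives
\begin{equation}\label{e:K}
Z_P^{crit}=\mathcal K\cap(M\x\fh^*).
\end{equation}

\vskip .2cm
\noindent{\bf Peterson's equations.}
We write out \eqref{e:K} in the coordinates $(t,u)\in T_P\x N$ of $M$, taking
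$g=utn=u\dot w_P\,t\dot w_0\inv$. The factor $t\dot w_0\inv$ maps $[\fu_+,\fu_+]$ onto
$[\fu_-,\fu_-]$, and by Lemma~\ref{l:signs} it maps $e_{i^*}$ to
$-\alpha_i(t)\inv f_i$. The equations of $\mathcal K$ thus become
\begin{align*}
\xi_h(u\dot w_P\cdot y)&=0 &&\text{for }y\in[\fu_-,\fu_-],\\
-\xi_h(u\dot w_P\cdot f_i)&=\alpha_i(t) &&\text{for }i\in I.
\end{align*}
The first line is \eqref{e:YP}. For $i\in I_P$ the second reads $1=1$, by
Lemma~\ref{l:signs} and \eqref{e:plus}. Comparing with \eqref{e:q}, we find
\[
Z_P^{crit}=\{(t,(u,h))\in T_P\x\mathcal Y_P\mid q_i(u,h)=\alpha_i(t)
\text{ for }i\in I^P\}.
\]
As these $\alpha_i$ identify $T_P$ with $(\C^*)^{I^P}$, forgetting $t$ is an
isomorphism onto $\mathcal Y_P^\circ$. This map is $\psi_P\x\mathrm{id}$, because
$b\in utnU_+$ implies $b\dot w_0B_-=u\dot w_PB_-$. This proves (2).

\vskip .2cm
\noindent{\bf Comparison with the big cell.}
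The image of $\psi_P$ lies in $B_-\dot w_0B_-/B_-$, so (2) gives
$\mathcal Y_P^\circ\subseteq\mathcal Y_P^*$. Conversely, let $(u,0)$ be a closed point
of $\mathcal Y_P^*$, and write $u\dot w_P=b\dot w_0u_-$ with $b\in B_-$ and
$u_-\in U_-$. Since $u_-\inv\cdot f_i\in f_i+[\fu_-,\fu_-]$, equations \eqref{e:YP}
and \eqref{e:q} give
\[
q_i(u,0)=-F(b\dot w_0\cdot f_i)=F(b\cdot e_{i^*}).
\]
This is nonzero, as $b\cdot e_{i^*}\in\C^*e_{i^*}+\fb_-$. The two open subschemes
therefore agree over $h=0$, which proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A.~Berenstein and D.~Kazhdan, \emph{Geometric and unipotent crystals},
Geom. Funct. Anal., Special Volume (2000), 188--236; arXiv:math/9912105.

\bibitem{Chow1} C.~H. Chow, \emph{On D.~Peterson's presentation of quantum cohomology
of $G/P$}, arXiv:2210.17382.

\bibitem{Giv} A.~Givental, \emph{Stationary phase integrals, quantum Toda lattices,
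flag manifolds and the mirror conjecture}, arXiv:alg-geom/9612001.

\bibitem{JK} D.~Joe and B.~Kim, \emph{Equivariant mirrors and the Virasoro conjecture
for flag manifolds}, arXiv:math/0210377.

\bibitem{Kos} B.~Kostant, \emph{The solution to a generalized Toda lattice and
representation theory}, Adv. Math. \textbf{34} (1979), 195--338.

\bibitem{LRY} C.~Li, K.~Rietsch and M.~Yang, \emph{A Peterson program for general
Schubert varieties and mirror symmetry}, arXiv:2609.30242.

\bibitem{Pet} D.~Peterson, \emph{Quantum cohomology of $G/P$}, lecture course, MIT,
1997.

\bibitem{Rie} K.~Rietsch, \emph{A mirror symmetric construction of
$qH^*_T(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008), 2401--2442;
arXiv:math/0511124.

\bibitem{Rie2} K.~Rietsch, \emph{A mirror symmetric solution to the quantum Toda
lattice}, Comm. Math. Phys. \textbf{309} (2012), 23--49; arXiv:0705.3202.

\bibitem{Spr} T.~A. Springer, \emph{Linear algebraic groups}, second edition,
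Birkh\"auser, 1998.

\bibitem{Tel} C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the
International Congress of Mathematicians, Seoul, 2014; arXiv:1404.6305.

\end{thebibliography}

\end{document}
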